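# The asymptotics of the maximum likelihood degree of linear concentration models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturmfels and Uhler proved that the maximum likelihood degree of a generic $d$-dimensional linear concentration model on $n$ variables equals the degree $\phi(n,d)$ of its reciprocal variety. We determine $\phi(n,d)$ up to a factor $1+o(1)$ whenever the dimension and codimension of the model tend to infinity, at any rates. The same formula is correct up to an absolute constant factor for all $n$ and $d$.

## 1. Introduction

Let $n\ge2$ and $N=\binom{n+1}2$. Let $\mathcal L$ be a $d$-dimensional space of symmetric $n\times n$ matrices, not all singular. Its *ML degree* is the number of complex critical points of $K\mapsto\log\det K-\operatorname{tr}(SK)$ on $\mathcal L$, for generic $S$.

Sturmfels and Uhler [SU, Theorem 2.3] proved that for generic $\mathcal L$ this number equals the degree $\phi(n,d)$ of $\mathcal L^{-1}$, and that $\phi(n,d)=\phi(n,N+1-d)$. It is also Schubert's number of smooth quadrics in $\mathbb P^{n-1}$ through $N-d$ general points and tangent to $d-1$ general hyperplanes.

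### Previous results

Formulas for $d\le5$ are in [SU]. Michałek, Monin and Wiśniewski [MMW] expressed $\phi(n,d)$ as a sum over torus fixed points.

The strongest general result is due to Manivel, Michałek, Monin, Seynnaeve and Vodička [M]. They expressed $\phi$ through the algebraic degrees $\delta(m,n,r)$ of semidefinite programming [NRS, BR], proved that $\phi(n,d)$ is a polynomial in $n$ for fixed $d$, and computed these polynomials for $d\le50$. Leading coefficients of the auxiliary Lascoux polynomials were found in [BC], and special values of the polynomials $\phi(\cdot,d)$ in [Ga].

These results do not give the size of $\phi(n,d)$ when $d$ grows with $n$. In that regime, Fawzi and Safey El Din [FS] showed that $\max_{m,r}\delta(m,n,r)$ lies between $2^{n^2/20}$ and $2^{n^2}$ for large even $n$, and asked for an asymptotic analysis. To my knowledge, even the exponential growth rate of $\phi(n,d)$ was unknown.

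### New results

For $0<\theta<\pi$ put
$$\tau(\theta)=\Big(1-\frac\theta\pi\Big)(1-\theta\cot\theta),\qquad V(\theta)=1-\Big(\frac1\theta-\cot\theta\Big)\Big(\frac1{\pi-\theta}+\cot\theta\Big),$$
$$G(\theta)=\frac{\sin\theta}{2\pi^{3/2}}\,\Gamma\Big(\frac\theta{2\pi}\Big)\Gamma\Big(\frac{\pi-\theta}{2\pi}\Big),\qquad c_0=e^{-\zeta'(-1)/2}=1.0862\ldots$$
We check in Section 5 that $V>0$ and that $\tau$ increases from $0$ to $1$.

**Theorem 1.** *For $1\le d\le N$, define $\theta$ by $\tau(\theta)=(d-\frac12)/N$, and set*
$$A(n,d)=\frac{\theta^{N-d}(\pi-\theta)^{d-1}}{(\sin\theta)^N}\;G(\theta)^n\;\frac{c_0\,(2n\sin\theta)^{1/24}}{\sqrt{2\pi N\,V(\theta)}}\;\exp\Big(-\frac{G'(\theta)^2}{G(\theta)^2V(\theta)}\Big).$$
*Then $\phi(n,d)/A(n,d)\to1$ as $\min(d,N+1-d)\to\infty$, uniformly in $n$. Moreover, there is an absolute constant $C$ such that $C^{-1}\le\phi(n,d)/A(n,d)\le C$ for all $n$ and $d$.*

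For illustration, $A(6,5)\approx237$ and $A(6,11)\approx3076$. The exact values in [SU] are $240$ and $3054$.

**Corollary 2.**

(a) *If $n\to\infty$ and $d/N\to t\in(0,1)$, then*
$$\phi(n,d)^{1/N}\to\min_{0<\theta<\pi}\frac{\theta^{1-t}(\pi-\theta)^t}{\sin\theta}.$$

(b) *If $d=N/2+xn+o(n)$ with $x$ fixed, then*
$$\phi(n,d)\sim\frac{2^{25/24}c_0}{\sqrt{\pi(\pi^2-4)}}\;e^{-16x^2/(\pi^2-4)}\;n^{-23/24}\Big(\frac{\Gamma(1/4)^2}{2\pi^{3/2}}\Big)^n\Big(\frac\pi2\Big)^N.$$
*The largest ML degree of any linear concentration model on $n$ variables, generic or not, is asymptotic to the right side with $x=0$.*

(c) *The leading coefficient $\lambda_d$ of the polynomial $\phi(n,d)=\lambda_dn^{d-1}+\cdots$ satisfies $\lambda_d\sim a_d$ as $d\to\infty$, where, with $y=\sqrt{6d-3}$,*
$$a_d=c_0\sqrt{\tfrac3{2\pi}}\;e^{-3(\log2)^2/(2\pi^2)}\;\pi^{d-1}y^{-d}e^{y^2/12}\,2^{y/\pi}(2y)^{1/24}.$$

(d) *We have $\sum_r\delta(m,n,r)\sim A(n,m)+A(n,m+1)$ as $\min(m,N-m)\to\infty$. Also*
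$$\max_{m,r}\delta(m,n,r)=n^{O(1)}G(\pi/2)^n(\pi/2)^N=2^{(0.3257\ldots+o(1))n^2}.$$

We deduce Theorem 1 from an estimate for the generating function
$$Z_n(\theta)=\pi\sum_{d=1}^N\phi(n,d)\,\theta^{d-N-1}(\pi-\theta)^{-d}.$$

**Theorem 3.** *As $\ell:=2n\sin\theta\to\infty$, uniformly in $n$ and $\theta$,*
$$Z_n(\theta)\sim c_0\,\ell^{1/24}\,G(\theta)^n(\sin\theta)^{-N}.$$

The key step is an exact factorization of $Z_n^2$ (Proposition 5). It consists of an explicit product, a determinant of Szegő type, and the determinant of a compression of $I-K$, where $K$ is a trace class operator with $K^2=0$.

At $\theta=\pi/2$, the integral in Lemma 4 is essentially the volume of a nuclear norm ball. The leading exponential order of that volume is due to [KPT]; see [DMP, So] for finer expansions for Schatten balls. We do not use those results.

## 2. An exact factorization

We use the following facts, all collected in [M, §§2–3].

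* On the variety of complete quadrics there are base point free classes $L_1,L_{n-1}$ and boundary classes $S_r$ with $\sum_{r=1}^{n-1}S_r=L_1+L_{n-1}$. They satisfy $\phi(n,d)=L_1^{N-d}L_{n-1}^{d-1}$ and $\delta(m,n,r)=S_rL_1^{N-m-1}L_{n-1}^{m-1}$.
* For $I\subseteq\{0,\dots,n-1\}$ let $e(I)=\sum_{i\in I}(i+1)$. Then $\delta(m,n,r)=\sum\psi_I\psi_{I^c}$, summed over $I$ with $|I|=n-r$ and $e(I)=m$ [BR].
* The Lascoux coefficients are $\psi_{\{i\}}=2^i$ and $\psi_{\{i,j\}}=\sum_{k=i+1}^j\binom{i+j}k$ for $i<j$. In general, $\psi_I$ is the Pfaffian of the $\psi_{\{i,j\}}$ with $i,j\in I$, bordered by the $\psi_{\{i\}}$ when $|I|$ is odd (Pragacz). Also $\psi_\emptyset=\psi_{\{0,\dots,n-1\}}=1$.

For $0<m<N$ these give
$$\phi(n,m)+\phi(n,m+1)=\sum_r\delta(m,n,r)=\sum_{e(I)=m}\psi_I\psi_{I^c}.\tag{1}$$
The outer terms also agree for $m=0,N$, if we set $\phi(n,0)=\phi(n,N+1)=0$. Write $\alpha=\pi-\theta$. Expanding the factor $\pi=\alpha+\theta$ in the definition of $Z_n$, we obtain
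$$Z_n=\sum_I\psi_I\,\alpha^{-e(I)}\;\psi_{I^c}\,\theta^{-e(I^c)}.\tag{2}$$

Put $f_j(x)=(2x)^j/j!$. Let $w(x)=e^{-\alpha x}$ for $x\ge0$ and $w(x)=e^{\theta x}$ for $x\le0$.

**Lemma 4.** *With $0\le i,j<n$ and $1\le k\le n$,*
$$Z_n=\int_{x_1<\dots<x_n}\det\big(f_j(x_k)\big)\prod_kw(x_k)\,dx_k,$$
$$Z_n^2=\det\Big(2\iint_{x<y}f_i(x)f_j(y)w(x)w(y)\,dx\,dy\Big).$$

*Proof.* De Bruijn's formula [dB] states that an ordered integral $\int\det(g_j(x_k))\,dx$ is the Pfaffian of the matrix $a_{ij}=\iint\operatorname{sgn}(y-x)g_i(x)g_j(y)\,dx\,dy$, bordered by $v_i=\int g_i$ in odd size. We claim that
$$\psi_I\,\alpha^{-e(I)}=\int_{0<x_1<\dots<x_{|I|}}\det\big(f_i(x_k)\big)_{i\in I}\prod_ke^{-\alpha x_k}dx_k.\tag{3}$$
By scaling and de Bruijn's formula, we may assume $\alpha=1$ and $|I|\le2$. The case $|I|=1$ is immediate.

For $I=\{i<j\}$, the integral is $2^{i+j}(\Pr[X<Y]-\Pr[X>Y])$. Here $X$ and $Y$ are the $(i+1)$st and $(j+1)$st arrival times of two independent unit Poisson processes. We have $X<Y$ exactly when the first process supplies at least $i+1$ of the first $i+j+1$ arrivals. So the integral is $\frac12\sum_{k=i+1}^j\binom{i+j+1}k=\psi_{\{i,j\}}$. This proves (3).

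Now split the first integral of the lemma according to the number $s$ of negative variables, and use Laplace expansion along those variables. The term with index set $J$ has sign $(-1)^{\sum J+\binom s2}$. Negating the $s$ variables and reversing their order cancels this sign. By (3), the result is (2).

Finally, the second matrix in the lemma is $a+vv^T$ for $g_j=f_jw$. Its determinant is $\det a+v^T\operatorname{adj}(a)v$. For even $n$ the second term vanishes. For odd $n$ the first term vanishes and the second is the bordered determinant. In both cases we get the square of de Bruijn's Pfaffian. ∎

We now work in $L^2(\mathbb R)$ and identify functions with multiplication operators. Put
$$h(x)=e^{-2\pi|x|},\qquad\mu(x)=\frac{\sin\theta\;e^{(2\theta-\pi)x}}{\cosh\pi x},\qquad\text{so that}\qquad2w^2=\frac{(1+h)\mu}{\sin\theta}.\tag{4}$$
Let $P$ and $Q$ be the orthogonal projections onto $\{f\sqrt\mu\}$ and $\{fw\}$ respectively, where $f$ ranges over polynomials of degree less than $n$.

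Let $\eta_k^\pm=h^{k+1/2}\sqrt{1-h}\;\mathbf 1_{\pm x>0}$, and define
$$Ku=2\sum_{k\ge0}\langle u,\eta_k^-\rangle\,\eta_k^+.$$
This operator does not depend on $n$ or $\theta$. It is trace class, because $\sum_k\|\eta_k^\pm\|^2=\int_0^\infty h/(1+h)\,dx<\infty$. Since $\eta_j^+$ and $\eta_k^-$ live on opposite half-lines, $K^2=0$.

We also need the Meixner–Pollaczek polynomials with parameter $\frac12$, defined by
$$\sum_kM_k(x)z^k=(1-ze^{i\theta})^{-1/2+ix}(1-ze^{-i\theta})^{-1/2-ix}.\tag{5}$$
They are real, orthonormal for the weight $\mu$, and have leading coefficients $(2\sin\theta)^k/k!$ [KLS, §9.7].

**Proposition 5.** *For all $n$ and $\theta$,*
$$Z_n^2=G(\theta)^{2n}(\sin\theta)^{-2N}\,\det(I+PhP)\,\det(I-QKQ).$$

*Proof.* For $F(s,t)$ analytic at the origin, let $\mathcal D[F]=\det([s^it^j]F)_{0\le i,j<n}$. By triangularity,
$$\mathcal D[f(s)g(t)F]=f(0)^ng(0)^n\,\mathcal D[F].$$
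Put $e_s(x)=e^{2sx}w(x)=\sum_js^jf_j(x)w(x)$ for small real $s$. Lemma 4 says that $Z_n^2=\mathcal D[\Omega]$, where $\Omega=2\iint_{x<y}e_s(x)e_t(y)\,dx\,dy$.

Integrating over the regions $0<x<y$, $x<y<0$ and $x<0<y$ gives
$$(\theta+2s)(\alpha-2t)\,\Omega=\frac{\theta+2s}{\alpha-s-t}+\frac{\alpha-2t}{\theta+s+t}+2=(\pi+s-t)H,\tag{6}$$
where
$$H=\frac1{\alpha-s-t}+\frac1{\theta+s+t}=2\langle e_s,e_t\rangle.$$
Set $p=\frac12+\frac{\theta+2s}{2\pi}$ and $q=\frac12+\frac{\alpha-2t}{2\pi}$. Then
$$\pi+s-t=\pi\big(p+q-\tfrac12\big),\qquad\big(\tfrac14-(p-q)^2\big)H=\frac1\pi.\tag{7}$$

We remove the factor $p+q-\frac12$ by telescoping. Define
$$r(p)=\frac{\Gamma(p)}{\Gamma(p+\frac12)},\qquad b(p)=\frac{\Gamma(p)}{\Gamma(p+\frac32)},\qquad F(p,q)=\big(p+q-\tfrac12\big)r(p)r(q).$$
Since $r(p+1)=p\,b(p)$ and $r(p)=(p+\frac12)b(p)$,
$$F(p+1,q+1)-F(p,q)=\tfrac12\big(\tfrac14-(p-q)^2\big)b(p)b(q).$$
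Also $F(p+k,q+k)\to2$ as $k\to\infty$. Summing and using (7), we find
$$F(p,q)H=2H-\frac1{2\pi}\sum_{k\ge0}b(p+k)\,b(q+k).$$

The beta integral gives $b(p)=4\sqrt\pi\int_0^\infty h^p\sqrt{1-h}\,dx$. Hence $b(p+k)=4\sqrt\pi\langle e_s,\eta_k^-\rangle$ and $b(q+k)=4\sqrt\pi\langle\eta_k^+,e_t\rangle$. Thus $FH=4\langle(I-K)e_s,e_t\rangle$, and (6) becomes
$$\frac{(\theta+2s)r(p)\,(\alpha-2t)r(q)}{2\pi}\;\Omega=2\langle(I-K)e_s,e_t\rangle.\tag{8}$$

Put $a=\theta/2\pi$. By the reflection formula, the reciprocal of the prefactor in (8) at $s=t=0$ is
$$\frac{\Gamma(a)\Gamma(\frac12-a)}{2\pi\,\Gamma(\frac12+a)\Gamma(1-a)}=\frac{G(\theta)^2}{\sin\theta}.$$
Applying $\mathcal D$ to (8) therefore gives
$$Z_n^2=\Big(\frac{G^2}{\sin\theta}\Big)^n\det\Big(2\int f_if_jw^2\Big)\det(I-QKQ).$$
Finally, $f_k=M_k/\sin^k\theta$ plus terms of lower degree. By (4), the Gram determinant equals $(\sin\theta)^{-n^2}\det(I+PhP)$. ∎

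## 3. The kernel of $P$

In Sections 3 and 4, $\ell=2n\sin\theta\to\infty$, and all estimates are uniform in $n$ and $\theta$. Put
$$L=\log\ell,\qquad B=\sqrt L,\qquad\gamma(x)=\arg\Gamma(\tfrac12+ix),\qquad\Theta(x)=Lx-\gamma(x),$$
where $\gamma$ is continuous and $\gamma(0)=0$. By Stirling's formula, $\gamma'(x)=O(\log(2+|x|))$ and $\gamma''=O(1)$.

**Lemma 6.** *For $|x|,|y|\le B$,*
$$P(x,y)=\frac{\sin(\Theta(x)-\Theta(y))}{\pi(x-y)}+O(\ell^{-1/2}).$$
*For all real $x,y$, we have $P(x,y)=O(L)$.*

*Proof.* We use Darboux's method, keeping track of $\theta$. Let $x$ lie in the complex rectangle $|\operatorname{Re}x|\le B+1$, $|\operatorname{Im}x|\le\frac14$. Put
$$\nu=\tfrac12-ix,\qquad\kappa=\operatorname{Re}\nu\in[\tfrac14,\tfrac34],\qquad\omega=e^{-2i\theta},\qquad E=e^{-in\theta}(M_n-e^{-i\theta}M_{n-1}).$$
By (5), $E(x)=[z^n]\,(1-\omega z)^\nu(1-z)^{-\nu}$. Deform the Cauchy contour onto the cuts $[1,\infty)$ and $\bar\omega[1,\infty)$, and substitute $|z|=1/u$. With principal branches, this gives
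$$E(x)=\frac{\sin\pi\nu}\pi\int_0^1u^{n-1}\Big[\frac{(u-\omega)^\nu}{(1-u)^\nu}-\omega^n\frac{(1-u)^\nu}{(u-\bar\omega)^\nu}\Big]du.$$

For $0\le u\le1$ we have $|u-\omega|\ge1-u$. The triangle inequality then gives $|u-\omega|\ge|1-\omega|/2=\sin\theta$. Hence the second term contributes $O(e^{CB}\ell^{-\kappa})$ to $nE$, where $C$ denotes absolute constants. Likewise,
$$|(u-\omega)^\nu-(1-\omega)^\nu|\le e^{CB}(1-u)(\sin\theta)^{\kappa-1}.$$
So replacing $(u-\omega)^\nu$ by $(1-\omega)^\nu$ changes $nE$ by $O(e^{CB}\ell^{\kappa-1})$.

The remaining beta integral contributes $(1-\omega)^\nu\,n!/(\Gamma(\nu)\Gamma(n+1-\nu))$ to $nE$. Here $1-\omega=2\sin\theta\,e^{i(\pi/2-\theta)}$. Also $n!/\Gamma(n+1-\nu)=n^\nu(1+O(B^2/n))$, and $n\ge\ell/2$. Therefore
$$nE(x)=\frac{\ell^\nu e^{i\nu(\pi/2-\theta)}}{\Gamma(\nu)}+O(e^{CB}\ell^{-1/4}).$$

Define
$$U(x)=e^{-i(\pi/4-\theta/2)}\,nE(x)\sqrt{\frac{\pi\mu(x)}{\ell\sin\theta}}.$$
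On the rectangle, $U$ is holomorphic and
$$U(x)=\frac{\ell^{-ix}}{\Gamma(\frac12-ix)}\sqrt{\frac\pi{\cosh\pi x}}+O(\ell^{-2/3}).$$
For real $x$ the main term is $e^{-i\Theta(x)}$. By Cauchy's estimate, the derivative of the error is also $O(\ell^{-2/3})$ on $[-B,B]$.

The Christoffel–Darboux formula gives
$$P(x,y)=\frac{n\sqrt{\mu(x)\mu(y)}}{2\sin\theta}\,\frac{M_n(x)M_{n-1}(y)-M_{n-1}(x)M_n(y)}{x-y}=\frac{\operatorname{Im}\big(\overline{U(x)}\,U(y)\big)}{\pi(x-y)}.$$
The difference $\operatorname{Im}(\overline{U(x)}U(y))-\sin(\Theta(x)-\Theta(y))$ vanishes at $y=x$, and its $y$-derivative is $O(L\ell^{-2/3})$ on $[-B,B]^2$. This proves the first claim.

For the second claim, recall that
$$P(x,x)=\mu(x)\max_{\deg f<n}\frac{f(x)^2}{\int f^2\mu}.$$
Translate $f$ by $x$ and use $\mu(x+y)\ge e^{(2\theta-\pi)x-\pi|x|}\mu(y)$. This gives
$$P(x,x)\le\frac{e^{\pi|x|}}{\cosh\pi x}P(0,0)\le2P(0,0)=O(L).$$
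Finally, $P(x,y)^2\le P(x,x)P(y,y)$. ∎

## 4. Proof of Theorem 3

### 4.1. Comparison with the sine kernel

Let $S$ be the orthogonal projection with kernel $\sin(L(x-y))/(\pi(x-y))$. Put $\chi=\Theta/L$ on $[-B,B]$, and extend it affinely to a $C^1$ function on $\mathbb R$. Then $\chi(0)=0$, $\chi'\to1$ uniformly, and $\chi'$ has Lipschitz constant $O(1/L)$.

The map $Wu=\sqrt{\chi'}\,(u\circ\chi)$ is unitary. The projection $T=WSW^*$ has kernel
$$T(x,y)=\sqrt{\chi'(x)\chi'(y)}\;\frac{\sin\big(L(\chi(x)-\chi(y))\big)}{\pi(\chi(x)-\chi(y))}=O(L).$$
Both $\sqrt{\chi'(x)\chi'(y)}$ and $(\chi(x)-\chi(y))/(x-y)$ equal $\chi'(x)+O(|x-y|/L)$. So Lemma 6 gives
$$P(x,y)-T(x,y)=O(1/L)\qquad(|x|,|y|\le B).\tag{9}$$

### 4.2. The second determinant

Let $u$ be continuous with compact support. Then $W^*u\to u$ in $L^2$, and $S\to I$ strongly. By (9),
$$\langle Pu,u\rangle=\|SW^*u\|^2+o(1)\to\|u\|^2.$$
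Hence $P\to I$ strongly. By (4), the range of $Q$ is the image of the range of $P$ under the fixed invertible operator $\sqrt{1+h}$. So $Q\to I$ strongly as well.

Since $K$ is trace class, $QKQ\to K$ in trace norm. Since $K^2=0$, it has no nonzero eigenvalue. Therefore
$$\det(I-QKQ)\to\det(I-K)=1.\tag{10}$$

### 4.3. The first determinant

Write $\hat g(\xi)=\frac1{2\pi}\int g(x)e^{-i\xi x}dx$. Let $\mathcal G$ be the set of $g\in L^1\cap H^1(\mathbb R)$ with $0\le g\le1$, equipped with the Sobolev $H^1$ norm. For $\Pi\in\{P,S,T\}$, $g\in\mathcal G$, and real $f\in C^2[0,1]$ with $f(0)=0$, put
$$\Delta_f(\Pi,g)=\operatorname{tr}f(\Pi g\Pi)-\operatorname{tr}\Pi f(g)\Pi.$$
This vanishes for linear $f$. For convex $f$ it is nonpositive, by Jensen's inequality in an eigenbasis of $\Pi g\Pi$ on the range of $\Pi$. Applying this to $\frac12\|f''\|_\infty z^2\pm f$ gives the inequality of Laptev and Safarov [LS]:
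$$|\Delta_f(\Pi,g)|\le\tfrac12\|f''\|_\infty\,|\Delta_{z^2}(\Pi,g)|.\tag{11}$$

The Fourier transform turns $SgS$ into the operator on $L^2(-L,L)$ with kernel $\hat g(\xi-\xi')$. As in Kac [Ka], for $k\ge2$ this gives
$$\Delta_{z^k}(S,g)=-\int_{\xi_1+\dots+\xi_k=0}\min(2L,\operatorname{osc}\xi)\,\hat g(\xi_1)\cdots\hat g(\xi_k)\,d\xi_1\cdots d\xi_{k-1}.$$
Here $\operatorname{osc}\xi\le\sum|\xi_i|$ is the diameter of the set of partial sums of the $\xi_i$. The associated $k$-linear form is bounded on $H^1$, uniformly in $L$. Indeed, the contribution of $|\xi_1|$ is at most $\|\xi\hat g_1\|_2\|\hat g_2\|_2\prod_{i>2}\|\hat g_i\|_1$, and the other contributions are similar.

From now on let $f(z)=\log(1+z)$. Approximate $f$ in $C^2$ by polynomials and use (11). It follows that the maps $g\mapsto\Delta_f(S,g)$, indexed by $L$, are equicontinuous on bounded subsets of $\mathcal G$.

For smooth compactly supported $g\ge0$, the Kac–Akhiezer theorem ([Ka]; [BS, Chapter 10]) states that
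$$\Delta_f(S,g)\to\mathcal E(g):=\int_0^\infty\xi\,\big|\widehat{f(g)}(\xi)\big|^2d\xi.$$
Such functions are dense in $\mathcal G$, and $\mathcal E$ is continuous on $\mathcal G$. By dominated convergence, $h\circ\chi^{-1}\to h$ in $H^1$. Equicontinuity therefore gives
$$\Delta_f(T,h)=\Delta_f(S,h\circ\chi^{-1})\to\mathcal E(h).$$
The multilinear bound also shows that $\Delta_{z^2}(T,h)=O(1)$.

We now transfer this limit to $P$. Put $X=\sqrt h\,P\sqrt h$ and $Y=\sqrt h\,T\sqrt h$. These are positive contractions of trace $O(L)$, so their Hilbert–Schmidt norms are $O(\sqrt L)$. By (9) and the global kernel bounds,
$$\|X-Y\|_{HS}^2=O(L^{-2}+L^2e^{-2\pi B})=O(L^{-2}).$$
Hence $\operatorname{tr}X^k-\operatorname{tr}Y^k=O_k(L^{-1/2})$ for $k\ge2$. The same kernel bounds give $\operatorname{tr}Ph^kP-\operatorname{tr}Th^kT=O(1/L)$. Thus $\Delta_{z^k}(P,h)-\Delta_{z^k}(T,h)\to0$ for every $k$, and in particular $\Delta_{z^2}(P,h)=O(1)$. By (11) and polynomial approximation, $\Delta_f(P,h)\to\mathcal E(h)$.

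Write $g=\log(1+h)$. Evaluating $\operatorname{tr}PgP=\int g(x)P(x,x)\,dx$ by Lemma 6, we conclude that
$$\log\det(I+PhP)=\frac1\pi\int g(x)\big(L-\gamma'(x)\big)dx+\int_0^\infty\xi\,\hat g(\xi)^2d\xi+o(1).\tag{12}$$

### 4.4. The constants

Let $c(\xi)=1/(2\sinh(\xi/2))$. Expanding the logarithm and using the partial fraction expansion of $1/\sinh$, we get
$$\hat g(\xi)=2\sum_{k\ge1}\frac{(-1)^{k-1}}{\xi^2+4\pi^2k^2}=\frac1\xi\Big(\frac1\xi-c(\xi)\Big),\qquad\frac1\pi\int g=2\hat g(0)=\frac1{12}.$$
Gauss's integral for $\Gamma'/\Gamma$ gives
$$\gamma'(x)=\int_0^\infty\Big(\frac{e^{-\xi}}\xi-c(\xi)\cos x\xi\Big)d\xi.$$
So the right side of (12) is $L/12+J+o(1)$, where
$$J=\int_0^\infty\Big(\xi\hat g^2+2c\hat g-\frac{e^{-\xi}}{12\xi}\Big)d\xi=\int_0^\infty\Big(\frac1{\xi^2}-c(\xi)^2-\frac{e^{-\xi}}{12}\Big)\frac{d\xi}\xi.$$

We have $c(\xi)^2=\sum_{k\ge1}ke^{-k\xi}=\xi^{-2}-\frac1{12}+O(\xi^2)$. Continuation of its Mellin transform gives
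$$\int_0^\infty\xi^{z-1}\big(c(\xi)^2-\xi^{-2}\big)d\xi=\Gamma(z)\zeta(z-1)\qquad(0<z<2).$$
Therefore $J=-\lim_{z\to0^+}\Gamma(z)\big(\zeta(z-1)+\frac1{12}\big)=-\zeta'(-1)$, and
$$\det(I+PhP)\sim c_0^2\,\ell^{1/12}.$$
Together with (10) and Proposition 5, this proves Theorem 3. ∎

## 5. Proof of Theorem 1

### 5.1. Elementary properties

For $0<x<\pi$,
$$0<\frac1x-\cot x<\frac1{\sin x}-\cot x=\tan\frac x2.$$
Multiplying these inequalities for $x=\theta$ and $x=\pi-\theta$ shows that $V>0$. The function $V$ extends continuously to $[0,\pi]$, with value $\frac23$ at both ends. The function $G$ extends to a smooth positive function on $[0,\pi]$, with $G(0)=1$ and $G'(0)=(\log2)/\pi$.

Put $\rho=\theta(\pi-\theta)/\pi$, so that $\rho\asymp\sin\theta$. Direct computation gives
$$\tau'=\rho V,\qquad\tau(\pi-\theta)=1-\tau(\theta),\qquad\tau(\theta)\sim\theta^2/3\quad(\theta\to0).$$
So $\tau$ increases from $0$ to $1$. Since $V$ and $G$ are invariant under $\theta\mapsto\pi-\theta$, we have $A(n,d)=A(n,N+1-d)$.

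### 5.2. A local limit theorem

Use the variable $u=\log(\theta/(\pi-\theta))$, for which $d\theta/du=\rho$. By Theorem 3,
$$\Phi(u):=\sum_j\phi(n,j)e^{u(j-1/2)}=\theta^N\sqrt{\rho/\pi}\;Z_n\sim e^{N\Lambda(u)}G^n\sqrt{\rho/\pi}\;c_0\ell^{1/24},\tag{13}$$
where $\Lambda(u)=\log(\theta/\sin\theta)$. We have $\Lambda'(u)=\tau$ and $\Lambda''(u)=\rho^2V$.

Take any sequence $(n,\theta)$ with $\ell\to\infty$. Let $X$ be the random variable with $\Pr[X=j]=\phi(n,j)e^{u(j-1/2)}/\Phi(u)$. Put
$$\sigma=\rho\sqrt{NV}\asymp\ell,\qquad\beta=\frac{n\rho}\sigma\,\frac{G'}G=\sqrt{\frac2V}\,\frac{G'}G+o(1)=O(1).$$

Fix $z\in\mathbb R$, and replace $u$ by $u+z/\sigma$ in (13). The $u$-derivatives of $\log\rho$ and $\log\sin\theta$ are bounded, and $V$ is continuous and positive on $[0,\pi]$. So $\rho$, $\ell$ and $V$ change by factors $1+o(1)$ along the way. The second $u$-derivative of $n\log G$ is $O(n\rho)=O(\sigma)$. Taylor's formula now gives
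$$\log\mathbb E\exp\Big(z\,\frac{X-\frac12-N\tau}\sigma\Big)=\frac{z^2}2+\beta z+o(1).$$
Hence $(X-\frac12-N\tau)/\sigma-\beta$ converges in law to a standard normal variable.

The positive numbers $\phi(n,1),\dots,\phi(n,N)$ are the mixed intersection numbers of two nef classes. They are therefore log-concave, by the Khovanskii–Teissier inequalities [La, §1.6], and so is the law of $X$. By Bender [Be, Lemma 2], log-concave laws on the integers that are asymptotically normal with scale $\sigma\to\infty$ satisfy the local limit theorem. Thus, uniformly in $j$,
$$\sigma\sqrt{2\pi}\,\Pr[X=j]=\exp\Big(-\frac12\Big(\frac{j-\frac12-N\tau}\sigma-\beta\Big)^2\Big)+o(1).\tag{14}$$

### 5.3. The asymptotic formula

Take any sequence $(n,d)$ with $\min(d,N+1-d)\to\infty$, and choose $\theta$ with $N\tau(\theta)=d-\frac12$. Then
$$\ell^2\asymp N\min(\tau,1-\tau)\to\infty.$$
By (14),
$$\phi(n,d)\sim\Phi(u)\,e^{-u(d-1/2)}\,\frac{e^{-\beta^2/2}}{\sigma\sqrt{2\pi}}.$$
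Substitute (13) and use $\sqrt{\rho/\pi}\,/\rho=(\theta(\pi-\theta))^{-1/2}$. The result is $\phi(n,d)\sim A(n,d)$. Since the sequence was arbitrary, the convergence is uniform.

### 5.4. Bounds for all $n$ and $d$

Fix $d$ and let $n\to\infty$. Then $n\theta\to y=\sqrt{6d-3}$, so
$$(\theta/\sin\theta)^N\to e^{y^2/12},\qquad G^n\to2^{y/\pi},\qquad V\to\tfrac23.$$
Consequently,
$$A(n,d)\sim a_d\,n^{d-1}.\tag{15}$$

By Section 5.3, there is $D\ge2$ such that $\frac12\le\phi/A\le2$ whenever $D\le d\le N+1-D$. For $d<D\le N$, log-concavity and the values $\phi(n,1)=1$, $\phi(n,2)=n-1$ give
$$\phi(n,D)^{(d-1)/(D-1)}\le\phi(n,d)\le(n-1)^{d-1}.$$
By (15), $\phi(n,D)\asymp n^{D-1}$ for large $n$. Hence $\phi(n,d)\asymp n^{d-1}\asymp A(n,d)$ for each $d<D$. Symmetry covers $d>N+1-D$, and only finitely many pairs $(n,d)$ remain. ∎

## 6. Proof of Corollary 2

(a) The derivative of $(1-t)\log\theta+t\log(\pi-\theta)-\log\sin\theta$ is $(\tau(\theta)-t)/\rho$. So its minimum is at $\tau(\theta)=t$. Now apply Theorem 1.

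(b) Take $\theta=\pi/2$ in (13) and (14). Then $u=\beta=0$, $\tau=\frac12$, $\rho=\pi/4$ and $\sigma^2=N(\pi^2-4)/16$. This gives the stated formula. The uniformity in (14) also gives the asymptotics of $\max_d\phi(n,d)$.

For an arbitrary model $\mathcal L$ and generic data, the critical points are nondegenerate [AG, §2]. They therefore persist under small perturbations of $\mathcal L$ and the data. So the ML degree of $\mathcal L$ is at most $\phi(n,\dim\mathcal L)$.

(c) By (15) and Theorem 1, the polynomial $\phi(\cdot,d)$ has degree $d-1$, and $\lambda_d/a_d=\lim_{n\to\infty}\phi(n,d)/A(n,d)$. This tends to $1$ as $d\to\infty$, because the convergence in Theorem 1 is uniform in $n$.

(d) The first claim follows from (1) and Theorem 1. The second follows from (1) and (b), since the sum over $r$ has fewer than $n$ terms, all nonnegative. ∎

## References

[AG] C. Améndola, L. Gustafsson, K. Kohn, O. Marigliano, A. Seigal, *The maximum likelihood degree of linear spaces of symmetric matrices*, Le Matematiche 76 (2021), 535–557.

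[Be] E. A. Bender, *Central and local limit theorems applied to asymptotic enumeration*, J. Combin. Theory Ser. A 15 (1973), 91–111.

[BC] A. Borzì, X. Chen, H. J. Motwani, L. Venturello, M. Vodička, *The leading coefficient of Lascoux polynomials*, Discrete Math. 346 (2023), 113217.

[BR] H.-C. Graf von Bothmer, K. Ranestad, *A general formula for the algebraic degree in semidefinite programming*, arXiv:math/0701877.

[BS] A. Böttcher, B. Silbermann, *Analysis of Toeplitz Operators*, Springer, 1990.

[dB] N. G. de Bruijn, *On some multiple integrals involving determinants*, J. Indian Math. Soc. 19 (1955), 133–151.

[DMP] C. Dworaczek Guera, R. Memin, M. Pain, *CLT for β-ensembles with Freud weights, application to the KLS conjecture in Schatten balls*, arXiv:2511.05386.

[FS] H. Fawzi, M. Safey El Din, *A lower bound on the positive semidefinite rank of convex bodies*, arXiv:1705.06996.

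[Ga] M. Gałązka, *Initial values of ML-degree polynomials*, arXiv:2212.12588.

[Ka] M. Kac, *Toeplitz matrices, translation kernels and a related problem in probability theory*, Duke Math. J. 21 (1954), 501–509.

[KLS] R. Koekoek, P. A. Lesky, R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues*, Springer, 2010.

[KPT] Z. Kabluchko, J. Prochno, C. Thäle, *Intersection of unit balls in classical matrix ensembles*, arXiv:1804.03466.

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[LS] A. Laptev, Yu. Safarov, *Szegő type limit theorems*, J. Funct. Anal. 138 (1996), 544–559.

[M] L. Manivel, M. Michałek, L. Monin, T. Seynnaeve, M. Vodička, *Complete quadrics: Schubert calculus for Gaussian models and semidefinite programming*, arXiv:2011.08791.

[MMW] M. Michałek, L. Monin, J. Wiśniewski, *Maximum likelihood degree, complete quadrics and $\mathbb C^*$-action*, arXiv:2004.07735.

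[NRS] J. Nie, K. Ranestad, B. Sturmfels, *The algebraic degree of semidefinite programming*, arXiv:math/0611562.

[So] M. Sonnleitner, *Next-order asymptotics for the volume of Schatten balls*, arXiv:2512.04933.

[SU] B. Sturmfels, C. Uhler, *Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry*, arXiv:0906.3529.
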